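# Permutation characters determine reflection subgroups of affine Weyl groups, with one exceptional family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite-index reflection subgroup of an irreducible affine Weyl group is determined up to conjugacy by its permutation character, apart from one explicit family of pairs in $\widetilde E_8$. Outside types $\widetilde E_7$ and $\widetilde E_8$, the finitely many values on elements of finite order suffice. In those two types no finite set of elements suffices. We also determine exactly when the index alone determines an irreducible reflection subgroup up to automorphism. This corrects and extends a theorem of Felikson and Tumarkin.

## 1. Introduction

Let $W$ be an irreducible affine Weyl group, that is, the reflection group of a Euclidean Coxeter simplex.

### Previous results

Felikson and Tumarkin [6, Theorem 1] describe the irreducible finite-index reflection subgroups of $W$. They state that such a subgroup is determined by its index up to an automorphism of $W$. For reducible subgroups they show that index and Coxeter type together do not suffice, and they give a uniqueness statement only for a finite list of "block-maximal" subgroups.

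Dyer and Lehrer [5] give two bijective parametrisations of all reflection subgroups of $W$, from which indices and conjugates can be computed. Maximal subsystems are studied further in [7, 8]. For finite Coxeter groups, Douglass, Pfeiffer and Röhrle [4] classify reflection subgroups up to conjugacy and decide when Coxeter elements distinguish them.

We ask which numerical invariants determine an *arbitrary* finite-index reflection subgroup $H$. The index is the value at the identity of the permutation character
$$\chi_H(g)=\#\{\text{fixed points of }g\text{ on }W/H\}.$$
In hyperbolic triangle groups, even the whole of $\chi_H$ need not determine the Coxeter type of $H$ [2, Table 1]. To my knowledge, the Euclidean question has not been treated before.

### New results

Call $H$ and $K$ *torsion equivalent* if $\chi_H$ and $\chi_K$ agree on all elements of finite order. These elements form finitely many conjugacy classes.

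The alcove of $\widetilde E_8$ has a vertex $v$ with stabiliser of type $A_4+A_4$. Let $\Psi_1,\Psi_2$ be the two corresponding subsystems. Let $H_{a,b}$ be generated by the reflections in the hyperplanes
$$\langle\alpha,x-v\rangle\in a\mathbb Z\quad(\alpha\in\Psi_1),\qquad \langle\alpha,x-v\rangle\in b\mathbb Z\quad(\alpha\in\Psi_2).$$

**Theorem 1.** *Let $H,K$ be finite-index reflection subgroups of $W$, not necessarily irreducible.*

*(a) If $H$ and $K$ are torsion equivalent, their fundamental polytopes are congruent. Moreover they are conjugate in $W$, except possibly when $(W,H)$ has type $(\widetilde E_7,7\widetilde A_1)$, $(\widetilde E_8,8\widetilde A_1)$ or $(\widetilde E_8,2\widetilde A_4)$.*

*(b) We have $\chi_H=\chi_K$ if and only if either $H$ and $K$ are conjugate, or $W=\widetilde E_8$ and $H,K$ are conjugate to $H_{a,b},H_{b,a}$ for distinct positive multiples $a,b$ of $5$. In the latter case $H$ and $K$ are not conjugate.*

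*(c) All three exceptions in (a) occur. There is a finite subset of $W$ on which the values of $\chi_H$ determine every $H$ up to conjugacy if and only if $W$ is neither $\widetilde E_7$ nor $\widetilde E_8$.*

Theorem 1 removes the irreducibility hypothesis of [6] and replaces equivalence under automorphisms by conjugacy. It uses more than the index, and this is unavoidable even for irreducible subgroups: the uniqueness assertion of [6, Theorem 1], as stated in the arXiv version, is false.

Here is a counterexample. The long-root mirrors of $\widetilde G_2$ tile the plane by equilateral triangles. In the proper three-colouring of the vertices, one colour has stabilisers of order $12$ and the other two have stabilisers of order $6$. A triangle of side $3$ has all its vertices of one colour, and its sides generate a subgroup $\widetilde A_2$ of index $18$. Depending on the colour, the rotations of order $3$ in this subgroup do or do not commute with involutions of $W$. The correct statement is the following.

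**Theorem 2.** *The irreducible reflection subgroups of $W$ of a given finite index, if there are any, form a single $\operatorname{Aut}(W)$-orbit, with exactly the following exceptions. Here $\widetilde D_3=\widetilde A_3$.*

| $W$ | index | types of the orbits |
|---|---|---|
| $\widetilde B_n$, $n\ge3$ | $2k^n$, $k$ even | $\widetilde D_n,\widetilde D_n$ |
| $\widetilde G_2$ | $2k^2$, $3\mid k$ | $\widetilde A_2,\widetilde A_2$ |
| $\widetilde F_4$ | $3k^4$, $k$ even | $\widetilde B_4,\widetilde B_4$ |
| $\widetilde F_4$ | $6k^4$, $k$ odd | $\widetilde C_4,\widetilde D_4$ |
| $\widetilde F_4$ | $6k^4$, $k$ even | $\widetilde C_4,\widetilde D_4,\widetilde D_4$ |
| $\widetilde F_4$ | $24k^4$ | $\widetilde C_4,\widetilde C_4,\widetilde D_4$ |
| $\widetilde E_7$ | $144k^7$, $k$ even | $\widetilde A_7,\widetilde A_7$ |
| $\widetilde E_8$ | $270k^8$, $k$ even | $\widetilde D_8,\widetilde D_8$ |
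| $\widetilde E_8$ | $5760k^8$, $3\mid k$ | $\widetilde A_8,\widetilde A_8$ |

To prove Theorem 1, we extract from $\chi_H$ a polynomial whose irreducible factors give the components of $H$ and their sizes. Fourier coefficients of fixed-point sets then give the position of $H$ in $W$. We use standard facts on root systems [1] and the classification of full-rank subsystems of finite root systems, as tabulated in [4].

## 2. Parameters and the proof of Theorem 2

Let $\Phi$ be an irreducible reduced root system spanning a Euclidean space $V$ of dimension $n$. Put
$$W_0=W(\Phi),\qquad L=\mathbb Z\Phi^\vee,\qquad P=L^*,\qquad W=L\rtimes W_0 .$$
The mirrors of $W$ are the hyperplanes $\langle\alpha,x\rangle\in\mathbb Z$, $\alpha\in\Phi$. Write $e(\xi,x)=\exp(2\pi i\langle\xi,x\rangle)$.

For a reduced root system $R$ spanning $V$ and a point $p$, let $H(R,p)$ be the reflection group with mirrors $\langle\beta,x-p\rangle\in\mathbb Z$, $\beta\in R$. Its translation lattice is $M=\mathbb ZR^\vee$, and $M^*$ is the weight lattice $P(R)$. Every cocompact discrete reflection group has this form [1, VI, §2, Prop. 8]. The group determines $R$, and it determines $p$ modulo $(\mathbb ZR)^*$.

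Comparing mirrors, $H(R,p)\le W$ if and only if
$$R=\{\alpha/k_\alpha:\alpha\in\Psi\},\qquad p\in(\mathbb Z\Psi)^*,$$
where $\Psi\subseteq\Phi$ is a full-rank subsystem, not necessarily closed, and the $k_\alpha$ are positive integers. This is a form of the parametrisation in [5]. Put
$$\mathcal C=P/\mathbb Z\Psi,\qquad X=(P\cap\mathbb ZR)/\mathbb Z\Psi,\qquad X^0=(\mathbb Z\Phi\cap\mathbb ZR)/\mathbb Z\Psi .$$
Then $\varepsilon(\xi)=e(\xi,p)$ is a character of $\mathcal C$, and every character arises from some $p$.

**Lemma 3.** *Conjugacy classes of finite-index reflection subgroups correspond bijectively to $W_0$-orbits of pairs $(R,\varepsilon|_X)$. Their $\operatorname{Aut}(W)$-orbits correspond bijectively to $\operatorname{Aut}(\Phi)$-orbits of pairs $(R,\varepsilon|_{X^0})$.*

*Proof.* The map $x\mapsto ux+\lambda$ conjugates $H(R,p)$ to $H(uR,up+\lambda)$. The lattice $L+(\mathbb ZR)^*$ is dual to $P\cap\mathbb ZR$. This gives the first claim.

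By Bieberbach's theorem, every automorphism of $W$ is induced by an affine map. Its linear part normalises the irreducible group $W_0$, so it is a similarity. It preserves $L$, so it is an isometry. Hence the automorphisms are induced by $(\mathbb Z\Phi)^*\rtimes\operatorname{Aut}(\Phi)$, and the same argument applies. ∎

*Proof of Theorem 2.* Let $R$ be irreducible. The function $k_\alpha$ is constant on roots of equal length. If $\Psi$ has two root lengths, with squared ratio $r$, integrality of the Cartan numbers of $R$ forces $k_{\rm long}/k_{\rm short}\in\{1,r\}$. Thus $R=\Psi/k$ or $R=\Psi^\dagger/k$, where $\Psi^\dagger$ is obtained by dividing the long roots of $\Psi$ by $r$.

The index is $[W_0:W(\Psi)]\,[L:\mathbb ZR^\vee]=dk^n$. For $kR=\Phi$ we have $d=1$. Up to $W_0$, the other possibilities are:

| $\Phi$ | $kR$, with $d$ in brackets |
|---|---|
| $B_n$, $n\ge3$ | $D_n\ [2]$, $B_n^\dagger\ [2^{n-1}]$ |
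| $C_n$, $n\ge2$ | $C_n^\dagger\ [2]$, and $D_n\ [4]$ if $n\ge3$ |
| $G_2$ | long $A_2\ [2]$, $G_2^\dagger\ [3]$, short $A_2\ [6]$ |
| $F_4$ | $B_4\ [3]$, $F_4^\dagger\ [4]$, $C_4\ [6]$, long $D_4\ [6]$, $C_4^\dagger\ [12]$, $B_4^\dagger\ [24]$, short $D_4\ [24]$ |
| $E_7$ | $A_7\ [144]$ |
| $E_8$ | $D_8\ [270]$, $A_8\ [5760]$ |

No $d$ is divisible by a nontrivial $n$-th power, so the index determines $d$ and $k$.

The group $\mathbb Z\Phi/\mathbb Z\Psi$ is trivial except in these cases:

- it is $\mathbb Z/2$ for $D_n\subset B_n$, $B_4\subset F_4$, $A_7\subset E_7$ and $D_8\subset E_8$;
- it is $\mathbb Z/3$ for long $A_2\subset G_2$ and $A_8\subset E_8$;
- it is $(\mathbb Z/2)^2$ for long $D_4\subset F_4$.

For $R=\Psi/k$, the group $X^0$ is its $k$-torsion subgroup. For $R=B_4^\dagger/k$ in $F_4$ we have $\mathbb ZR\supseteq\mathbb Z\Phi$, so $X^0=\mathbb Z/2$ for every $k$.

The stabiliser of $R$ is transitive on the nontrivial characters of $X^0$. For $\mathbb Z/3$ use $-1$, and for $(\mathbb Z/2)^2$ use transitivity of $W(F_4)$ on short roots. So each $R$ gives one orbit if $X^0=0$, and two otherwise. ∎

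## 3. Invariants extracted from the character

For $w\in W_0$ put $V_w=(1-w)V$. Consider triples $(w,\tau,\xi)$ with $w\tau=\tau$ and $\xi\in P\cap V_w$. For $H=H(R,p)$ put
$$\mathcal A_H(w,\tau)=\{x\in V_w:\text{ the map }z\mapsto w(z-x)+x+\tau\text{ lies in }H\}.$$
This set is empty or a coset of the lattice $(1-w)^{-1}(M\cap V_w)$ in $V_w$. Define
$$m_H(w,\tau,\xi)=\frac1{\det(1-w|_{V_w})}\lim_{\rho\to\infty}\frac1{\operatorname{vol}B(\rho)}\sum_{x\in\mathcal A_H(w,\tau)\cap B(\rho)}e(\xi,x),$$
where $B(\rho)$ is a ball of radius $\rho$ in $V_w$. The limit exists and does not depend on the centre of the ball. Put $\nu(w)=1/\operatorname{covol}(M\cap V_w)$. In dimension zero, volumes and determinants are $1$.

**Lemma 4.** *The sum of $m_H$ over any $W_0$-orbit of triples is determined by $\chi_H$. If $\tau=0$, it is determined by the values of $\chi_H$ on elements of finite order. Moreover,*
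$$m_H(w,0,\xi)=\begin{cases}\nu(w)\varepsilon(\xi)&\text{if }w\in W(R)\text{ and }\xi\in(1-w)P(R),\\0&\text{otherwise.}\end{cases}\tag{1}$$

*Proof.* Let $g\in W$ be $x\mapsto ux+\lambda$. The set $\mathcal A_{gHg^{-1}}(uwu^{-1},u\tau)$ is the translate of $u\mathcal A_H(w,\tau)$ by the orthogonal projection of $\lambda$ to $uV_w$. Since $\langle u\xi,\lambda\rangle\in\mathbb Z$,
$$m_{gHg^{-1}}(uwu^{-1},u\tau,u\xi)=m_H(w,\tau,\xi).$$
Now $\chi_H/\chi_H(1)$ is the average of the indicator functions of the conjugates of $H$. Therefore the average of $m_H$ over an orbit is given by the defining limit taken over $\mathcal A_W(w,\tau)$, with weights $\chi_H/\chi_H(1)$. For $\tau=0$ only elements of finite order occur.

For $w\in W(R)$, the set $\mathcal A_H(w,0)$ contains the projection of $p$ and has density $\det(1-w|_{V_w})\,\nu(w)$. The dual of $M\cap V_w$ in $V_w$ is the projection of $P(R)$. So the dual of $(1-w)^{-1}(M\cap V_w)$ is $(1-w^{-1})P(R)=(1-w)P(R)$. This proves (1). ∎

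Let $t_2,t_3,\dots$ be variables. Put $[w]=\prod_{d\ge2}t_d^{m_d}$, where $m_d$ is the multiplicity of the $d$-th cyclotomic polynomial in the characteristic polynomial of $w$. Define
$$F_R=\sum_{w\in W(R)}\nu(w)[w],\qquad f_R(\xi)=\frac1{F_R}\sum_{\substack{w\in W(R)\\ \xi\in(1-w)P(R)}}\nu(w)[w].$$
Both are invariant under isometries and multiplicative over orthogonal decompositions of $R$. The constant term of $F_R$ is $1$.

By Lemma 4, torsion equivalent subgroups have the same $F_R$. For every finite $W_0$-stable set $O\subset P$, they also have the same rational function
$$I_H(O)=\sum_{\xi\in O}\varepsilon(\xi)f_R(\xi).\tag{2}$$

**Lemma 5.** *If $R$ is irreducible, then $F_R$ is irreducible over $\mathbb C$. For every $R$, the polynomial $F_R$ determines $R$ up to isometry.*

*Proof.* Let $R$ be irreducible, of rank $r$ and Coxeter number $h$. By [9, Theorems 3.4 and 4.2], no element of $W(R)$ has an eigenvalue of order greater than $h$. An element with an eigenvalue of order $h$ is a Coxeter element $c$, and that eigenvalue is simple.

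Thus $F_R$ is linear in $t_h$, and the coefficient of $t_h$ is a nonzero multiple of a monomial. A factor not involving $t_h$ divides this monomial and has nonzero constant term, so it is constant. Hence $F_R$ is irreducible.

The monomial $[c]$ can be read from $F_R$. It gives the exponents, hence the type of $W(R)$. The coefficient of the monomial $t_2$ then gives the scale, once types $B_r$ and $C_r$ are distinguished for $r\ge3$.

Suppose systems with $M=a\,\mathbb ZD_r$ and $M=b\,\mathbb Z^r$ had the same polynomial. The coefficients of $[c]$ and of $t_2$ would give
$$2a^r=b^r,\qquad \frac1a\Big(\frac{r(r-1)}{\sqrt2}+\frac r2\Big)=\frac1b\Big(\frac{r(r-1)}{\sqrt2}+r\Big).$$
Then $2^{1/r}\in\mathbb Q(\sqrt2)$, which is false. The statement for general $R$ follows by unique factorisation. ∎

This proves the congruence assertion in Theorem 1(a).

**Lemma 6.** *(i) We have $f_R(\xi)\ne0$ if and only if $\xi\in\mathbb ZR$. In that case $f_R(\xi)$ is positive when all variables equal $1$.*

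*(ii) If $F_R$ is irreducible, a nonzero finite sum of functions $f_R(\xi)$ with $\xi\ne0$ has reduced denominator $F_R$. Consequently, such sums belonging to distinct irreducible polynomials are linearly independent over $\mathbb C$.*

*Proof.* (i) Always $(1-w)P(R)\subseteq\mathbb ZR$. Equality holds for a Coxeter element $c=s_1\cdots s_r$. Indeed, $1-c$ sends the fundamental weights to the roots $s_1\cdots s_{i-1}\beta_i$, which are unitriangular in the simple roots $\beta_i$.

(ii) The numerator has degree at most $\deg F_R$ and has no constant term. So it is not divisible by $F_R$. ∎

From now on $H=H(R,p)$ and $K=H(R',p')$ are torsion equivalent, and primes refer to $K$.

**Lemma 7.** *Suppose $R=R'$.*

*(i) For each $m\ge1$, $\varepsilon$ is trivial on $X\cap m\mathcal C$ if and only if $\varepsilon'$ is.*

*(ii) If a class $\gamma\in X$ contains a whole $W_0$-orbit, then $\varepsilon(\gamma)=\varepsilon'(\gamma)$.*

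*Proof.* Set all variables equal to $1$ in (2). By Lemma 6(i), $\varepsilon$ is trivial on $X\cap m\mathcal C$ exactly when $I_H(O)=\sum_{\xi\in O}f_R(\xi)$ for every orbit $O\subset mP$. If $O\subset\gamma$, then $I_H(O)$ is $\varepsilon(\gamma)$ times a positive number depending only on $R$ and $O$. ∎

Finally, the ratio of two distinct root lengths in $\Phi$ is irrational. So the length of $\alpha/k_\alpha$ determines both $|\alpha|$ and $k_\alpha$. Hence **every isometry $R\to R'$ maps $\Psi$ to $\Psi'$ and preserves the numbers $k_\alpha$.**

## 4. Theorem 1(a) in classical types

### Type $A_n$

Here $\Psi=\Phi$, so $R=R'$ by Lemma 5. The group $W_0$ acts trivially on $P/\mathbb Z\Phi$. Lemmas 7(ii) and 3 finish the proof.

### Types $B_n$ and $C_n$

Use the usual coordinates. Then $P=\mathbb Z^n$ in type $C_n$, and $P=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$ in type $B_n$. The subsystem $\Psi$ partitions the coordinates into *blocks*. On a block of size $m$ it is $B_m$ or $C_m$ with $m\ge1$, or $D_m$ with $m\ge2$. Let $R_j$ be the part of $R$ on block $j$.

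Call a block *symmetric* if $R_j$ is stable under sign changes of coordinates. The only nonsymmetric blocks are those of type $D_2$ whose two components have different values of $k$.

In this section we refine $[w]$ to the signed cycle monomial. It has a factor $a_\ell$ for each positive $\ell$-cycle and $b_\ell$ for each negative $\ell$-cycle, with $a_1=1$. This is a class function and specialises to the old monomial. So $F_R$ and (2) are still invariants, Lemma 6 still holds, and $F_R$ and $f_R$ are multiplicative over blocks.

Each $F_{R_j}$ is irreducible. For $m\ge2$, the variable $a_m$ occurs, and only in the monomial $a_m$. For $m=1$, the polynomial is linear. Unique factorisation and Lemma 5 match the blocks of $R$ with isometric blocks of $R'$. Isometric blocks differ by a signed permutation, so we may assume $R=R'$.

**Integer vectors.** The lattice $\mathbb Z\Psi$ contains every integer vector that is supported on one block and has even coordinate sum. Hence $\varepsilon(e_i)$ is a sign $\varepsilon_j$ depending only on the block $j$ containing $i$. We have
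$$I_H(\{\pm e_1,\dots,\pm e_n\})=\sum_j\varepsilon_jy_j,\qquad y_j=\sum_{i\in\text{block }j}\big(f_{R_j}(e_i)+f_{R_j}(-e_i)\big).$$
Here $y_j\neq0$ exactly when the vectors $e_i$ of block $j$ lie in $\mathbb ZR$.

By Lemma 6(ii), this sum determines the number of signs $+1$ among such blocks of each isometry class. After permuting isometric blocks, we may assume $\varepsilon=\varepsilon'$ on $\mathbb Z^n\cap\mathbb ZR$. This settles type $C_n$.

**Half-integer vectors.** Let $O^+$ and $O^-$ consist of the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even and an odd number of minus signs. Let $z_j^\pm$ be the sum of $f_{R_j}$ over the analogous sets for block $j$. Up to a constant of modulus one,
$$\sum_{\xi\in O^+}\varepsilon(\xi)f_R(\xi)\ \pm\sum_{\xi\in O^-}\varepsilon(\xi)f_R(\xi)=\prod_j(z_j^+\pm\varepsilon_jz_j^-).\tag{3}$$
We use three observations.

1. If $z_j^+=z_j^-=0$, then $\mathbb ZR$ misses $(\mathbb Z+\frac12)^n$. Indeed, every half-integer vector on block $j$ is congruent modulo $\mathbb Z\Psi$ to one with entries $\pm\frac12$.
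2. If $z_j^+=z_j^-\ne0$, then block $j$ is symmetric. Indeed, for a $D_2$ block, the specialisations of $z_j^\pm$ have as denominators the polynomials of its two components.
3. Let $t$ change the sign of one coordinate in a symmetric block $j$. Then $tHt=H(R,tp)$. Its character is $\varepsilon$ on integer vectors and $\varepsilon_j\varepsilon$ on half-integer vectors.

In type $B_n$, suppose $\varepsilon|_X\ne\varepsilon'|_X$. Then $\mathbb ZR$ contains half-integer vectors, and $\varepsilon'=-\varepsilon$ on them. So $I_H(O^+\cup O^-)$ equals its own negative, and a factor $z_j^++\varepsilon_jz_j^-$ of (3) vanishes.

By observation 1 and positivity, $\varepsilon_j=-1$ and $z_j^+=z_j^-\ne0$. By observations 2 and 3, some $tHt$ has the same parameters as $K$. Thus $H$ and $K$ are conjugate.

### Type $D_n$

The group $W$ has index two in $\widetilde B_n$, and induction of characters preserves torsion equivalence. So $H$ and $K$ are conjugate in $\widetilde B_n$. We may therefore assume $K=tHt$, where $t$ changes one sign. Different choices of $t$ give $W$-conjugate subgroups.

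First we show that some block is symmetric. Otherwise all blocks have type $D_2$, with parameters $k_j^+\ne k_j^-$. The signed permutations with $n/2$ positive $2$-cycles form two $W_0$-classes, which $t$ interchanges. Those in $W(R)$ are the products of one reflection from each block, and changing one factor changes the class. So the sums of $m_H(w,0,0)$ over the two classes differ by
$$\pm2^{-n/4}\prod_j\big(1/k_j^+-1/k_j^-\big)\ne0.$$
This contradicts Lemma 4.

Next, $O^+$ and $O^-$ are $W_0$-orbits, and $I_H(O^+)=I_K(O^+)=I_H(O^-)$. By (3), $z_j^+=\varepsilon_jz_j^-$ for some $j$.

If both sides vanish, then $P\cap\mathbb ZR\subseteq\mathbb Z^n$, and we choose $t$ in any symmetric block. Otherwise $\varepsilon_j=1$ and block $j$ is symmetric, and we choose $t$ in block $j$. In both cases observation 3 shows that $tHt$ and $H$ have the same parameters. So they are conjugate in $W$.

## 5. Theorem 1(a) in exceptional types

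### 5.1. Subsystems

In an exceptional root system, isometric full-rank subsystems are $W_0$-conjugate [4, §2 and tables]. So we may assume $\Psi=\Psi'$. We list the possibilities, leaving $E_7$ to §5.6. We describe $\mathcal C$ as a glue code inside $\bigoplus_iP(\Psi_i)/\mathbb Z\Psi_i$, as in [3, Ch. 4]. The nonzero classes for $D_m$ are denoted $\mathsf v,\mathsf s,\mathsf c$.

**Type $G_2$.** The subsystems are $G_2$, long $A_2$, short $A_2$, and $2A_1$ with one component of each length. Always $|\mathcal C|\le3$.

**Type $F_4$.** Take $P=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$, with long roots $\pm e_i\pm e_j$. A superscript $s$ denotes short roots.

| $\mathcal C$ | $\Psi$ |
|---|---|
| $0$ | $F_4,\ C_4,\ D_4^s$ |
| $\mathbb Z/2$ | $B_4,\ B_3+B_1,\ 2B_2,\ B_2+2B_1,\ 4B_1,\ C_3+A_1,\ A_3^s+A_1$ |
| $\mathbb Z/3$ | $A_2+A_2^s$ |
| $\mathbb Z/4$ | $D_3+B_1$ |
| $(\mathbb Z/2)^2$ | $D_4,\ D_2+B_2,\ D_2+2B_1$ |
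| even-weight words in $\mathbb F_2^4$ | $4A_1$ |

**Type $E_6$.** The subsystems are $E_6$, $A_5+A_1$ and $3A_2$.

**Type $E_8$.** For
$$E_8,\ D_8,\ E_7+A_1,\ A_8,\ E_6+A_2,\ D_5+A_3,\ A_7+A_1,\ A_5+A_2+A_1,$$
the group $\mathcal C$ is cyclic of order $1,2,2,3,3,4,4,6$ respectively. These orders are the marks of the deleted nodes in the extended diagram. The other subsystems are:

| $\Psi$ | $\mathcal C$ |
|---|---|
| $2A_4$ | $\langle(1,2)\rangle$ |
| $2D_4$ | the diagonal |
| $D_6+2A_1$ | $\{0,(\mathsf s,1,0),(\mathsf c,0,1),(\mathsf v,1,1)\}$ |
| $D_4+4A_1$ | $\{(\pi(x),x):x\in\mathbb F_2^4\text{ of even weight}\}$, with $\pi$ linear and $\ker\pi=\langle1111\rangle$ |
| $4A_2$ | the tetracode |
| $2A_3+2A_1$ | $\langle(1,1,1,0),(1,3,0,1)\rangle$ |
| $8A_1$ | the extended Hamming code |

Each of these codes glues to an even unimodular lattice of rank $8$, hence to $E_8$. Every automorphism of $\Psi$ preserving the code lies in $W(E_8)$.

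Except for $8A_1$, the stabiliser of $\Psi$ in $W_0$ induces every permutation of isometric components. In $F_4$, use the signed permutations in $W(B_4)$, or in $W(C_4)$ for $4A_1$. In $E_6$, use the symmetries of the extended diagram, multiplied by $-1$ if necessary. In $E_8$, use the automorphisms of the codes. The tetracode's group induces $S_4$, and explicit maps for $2A_3+2A_1$ and $2A_4$ appear below. The remaining three cases use permutations of components and diagram automorphisms of $D_4$ and $D_6$.

Thus, when $\Psi\ne8A_1$, **we may assume $R=R'$**. We must carry $\varepsilon|_X$ to $\varepsilon'|_X$ by an element of $W_0$ stabilising $R$. By Lemma 7(i) we may assume both are nontrivial.

For a simply laced component $R_i=\Psi_i/k_i$ and a class $\gamma\in P(\Psi_i)/\mathbb Z\Psi_i$, let $y_i(\gamma)$ be the sum of $f_{R_i}$ over the shortest vectors in $\gamma$. Then $y_i(0)=1$, and $y_i(\gamma)\ne0$ exactly when $k_i\gamma=0$. For $A_1$, $A_2$ and $D_4$, all nonzero classes give the same function, written $y_i$. If all components are simply laced, the shortest vectors of a class $\gamma=(\gamma_i)\in\mathcal C$ contribute
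$$\varepsilon(\gamma)\prod_iy_i(\gamma_i)\tag{4}$$
to (2).

### 5.2. Type $E_6$

For $\Psi=E_6$, apply Lemma 7(ii).

For $A_5+A_1$ we have $\mathcal C\cong\mathbb Z/6$. The characters agree on $X\cap3\mathcal C$ by Lemma 7(i). They agree on $X\cap2\mathcal C$ by Lemma 7(ii), because an orbit in $2P$ lies in a single coset of $2\mathbb Z\Phi\subseteq\mathbb Z\Psi$.

For $3A_2$, a minuscule orbit $O$ consists of the $27$ shortest vectors in the classes
$$\gamma_1=(0,1,-1),\qquad\gamma_2=(-1,0,1),\qquad\gamma_3=(1,-1,0).$$
These classes generate $\mathcal C$, and the stabiliser of $\Psi$ permutes them as it permutes the components. By (4), $I_H(O)=\sum_j\varepsilon(\gamma_j)\prod_{i\ne j}y_i$.

If $3\nmid k_j$ for some $j$, then $X\subseteq\langle\gamma_j\rangle$ and this sum determines $\varepsilon|_X$. Otherwise it determines $\sum_j\varepsilon(\gamma_j)/y_j$. From the definitions,
$$1/y_j=(c_0k_j^2+c_1k_jt_2+c_2t_3)/t_3$$
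with positive constants $c_0,c_1,c_2$. For up to three distinct values of $k_j$, these functions are linearly independent. So we know $\sum_{k_j=k}\varepsilon(\gamma_j)$ for each $k$. A multiset of cube roots of unity is determined by its size and its sum. Hence a permutation preserving the $k_j$ carries $\varepsilon$ to $\varepsilon'$.

### 5.3. Immediate cases in $G_2$, $F_4$ and $E_8$

In these types $-1\in W_0$. Suppose $X$ is cyclic of order $1,2,3,4$ or $6$, and every subgroup of $X$ has the form $X\cap m\mathcal C$. By Lemma 7(i), $\varepsilon|_X$ and $\varepsilon'|_X$ have the same kernel. So they are equal or inverse, and $H,K$ are conjugate. This covers all cases with $|X|\le3$, and all cyclic $\mathcal C$ except for $2A_4$.

For $D_4\subset F_4$ and $2D_4\subset E_8$, the group $X$ is $0$ or $\mathcal C$. Triality is transitive on the nontrivial characters, so these cases are also settled.

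### 5.4. The remaining noncyclic codes, except $8A_1$

Let $I$ be the sum (2) over the roots of $E_8$, or over the short roots of $F_4$. We omit the roots in $\Psi$, which contribute equally for $H$ and $K$.

**The cases $4A_1\subset F_4$ and $D_4+4A_1\subset E_8$.** Write $\varepsilon(x)=\prod\varepsilon_i^{x_i}$ on even-weight words $x$. The signs $\varepsilon_1,\dots,\varepsilon_4$ are defined up to a common change. Put $Q=\sum_{i<j}\varepsilon_i\varepsilon_jy_iy_j$. In $F_4$ we have $I=Q$. In $E_8$, with index $0$ for $D_4$,
$$I=y_0Q+\prod_{i=1}^4\varepsilon_iy_i.$$
If $k_0$ is odd, then $|X|\le2$. Otherwise $y_0\notin\mathbb C(t_2)$ by Lemma 6(ii), while $y_1,\dots,y_4\in\mathbb C(t_2)$. So $I$ determines $Q$.

In both cases we therefore know $(\sum\varepsilon_iy_i)^2=2Q+\sum y_i^2$. After a common sign change, $\sum\varepsilon_iy_i=\sum\varepsilon_i'y_i$. By Lemma 6(ii), for each even $k$ the multisets of signs on $\{i:k_i=k\}$ agree. Words in $X$ are supported on indices with $k_i$ even. So a permutation preserving the $k_i$ carries $\varepsilon|_X$ to $\varepsilon'|_X$.

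**The cases $D_2+B_2,\ D_2+2B_1\subset F_4$ and $D_6+2A_1\subset E_8$.** We may assume $X=\mathcal C\cong(\mathbb Z/2)^2$. Number the two long $A_1$ components $1$ and $2$, and let $R_0$ be the rest of $R$. Let $\varepsilon_1,\varepsilon_2$ be the values of $\varepsilon$ on the classes with $A_1$-coordinates $(1,0)$ and $(0,1)$. Then
$$I=a(\varepsilon_1y_1+\varepsilon_2y_2)+b\,\varepsilon_1\varepsilon_2y_1y_2.$$
In $F_4$, $a=\sum f_{R_0}(\pm\frac12e_3\pm\frac12e_4)$ and $b=1$. In $E_8$, $a=y_0(\mathsf s)=y_0(\mathsf c)$ and $b=y_0(\mathsf v)$. All these functions are nonzero.

If the signs $(+,-)$ and $(-,+)$ give the same $I$, then $y_1=y_2$. Hence $k_1=k_2$, and we may interchange the two components.

If $(+,-)$ and $(-,-)$ give the same $I$, then $a=by_2$. In $F_4$ this is impossible, because the denominator $F_{R_2}$ of $y_2$ does not divide $F_{R_0}$, by Lemma 5. In $E_8$, let $t_{10}\to\infty$. The Coxeter elements of $D_6$ dominate, so $a\to32$ and $b\to12$, whereas $y_2$ is a nonconstant function of $t_2$. The pair $(-,+),(-,-)$ is excluded in the same way.

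**The case $4A_2\subset E_8$.** We may assume $X=\mathcal C$. The nonzero words are $\pm\gamma_1,\dots,\pm\gamma_4$, where $\gamma_j$ vanishes exactly at coordinate $j$. Up to inversion, $\varepsilon$ is determined by the unique $j$ with $\varepsilon(\gamma_j)=1$. By (4),
$$I=y_1y_2y_3y_4\Big(3/y_j-\sum_i1/y_i\Big).$$
So $I$ determines $y_j$, and hence $k_j$. A transposition of components with equal $k$, followed by $-1$ if necessary, carries $\varepsilon$ to $\varepsilon'$.

**The case $2A_3+2A_1\subset E_8$.** Put $\gamma=(1,1,1,0)$ and $\delta=(1,3,0,1)$. The code has the automorphisms
$$\sigma(a,b,c,d)=(b,a,c,d),\qquad \rho(a,b,c,d)=(a,-b,d,c).$$
If $X$ is cyclic, §5.3 applies. So assume $X$ contains $\mathcal C[2]=\{0,2\gamma,\gamma+\delta,\gamma-\delta\}$.

For $i=1,2$ put $u_i=y_i(1)$ and $v_i=y_i(2)$. Put $\eta_1=\varepsilon(\gamma+\delta)$ and $\eta_2=\varepsilon(\gamma-\delta)$. Then
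$$I=2u_1u_2\big(\operatorname{Re}\varepsilon(\gamma)\,y_3+\operatorname{Re}\varepsilon(\delta)\,y_4\big)+\varepsilon(2\gamma)v_1v_2+(\eta_1v_1+\eta_2v_2)y_3y_4.$$
By Lemma 7(i) with $m=2$, the value $\varepsilon(2\gamma)=\eta_1\eta_2$ is the same for $H$ and $K$. So the middle terms agree, and $(\eta_1',\eta_2')=\pm(\eta_1,\eta_2)$.

Expand the other two terms as power series. Only $4$-cycles contribute to the numerator of $u_i$, so $t_4$ divides $u_i$. Only $4$-cycles and double transpositions contribute to the numerator of $v_i$, and at $t_4=0$ we have $v_i=6k_i^{-2}t_2^2+O(t_2^3)$. Hence the coefficient of $t_2^4$ determines $\eta_1k_1^{-2}+\eta_2k_2^{-2}$.

If $\eta'=-\eta$, this number vanishes. Then $k_1=k_2$ and $\eta_1=-\eta_2$, and we apply $\sigma$. So we may assume $\varepsilon=\varepsilon'$ on $\mathcal C[2]$.

If the characters still differ on $X$, then $X=\mathcal C$ and $\varepsilon'=-\varepsilon$ outside $\mathcal C[2]$. If $\varepsilon(2\gamma)=-1$, this says $\varepsilon'=\varepsilon^{-1}$, and we apply $-1$. Otherwise $\varepsilon(\gamma)$ and $\varepsilon(\delta)$ are signs, and the first term of $I$ gives $\varepsilon(\gamma)y_3+\varepsilon(\delta)y_4=0$. Then $k_3=k_4$ and $\varepsilon(\gamma)=-\varepsilon(\delta)$, and we apply $\rho$, which interchanges $\gamma$ and $\delta$.

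### 5.5. The case $2A_4\subset E_8$

Let $R=\Psi_1/a\cup\Psi_2/b$. Then $X=0$ unless $5$ divides both $a$ and $b$, in which case $X=\mathcal C\cong\mathbb Z/5$.

The code automorphism $(i,j)\mapsto(j,-i)$ is induced by an element $u\in W_0$. It interchanges the components and multiplies $\mathcal C$ by $2$. If $a=b$, the powers of $u$ are transitive on the nontrivial characters, so $H$ and $K$ are conjugate.

If $a\ne b$, the stabiliser of $R$ preserves both components and acts on $\mathcal C$ by $\pm1$. There are then two orbits of nontrivial characters. The character $\varepsilon_v$ of $H_{a,b}$ is nontrivial, because $v\notin L$. Conjugating $H_{b,a}$ by $u$ gives the parameters $(R,\varepsilon_v^{\pm2})$.

So $H_{a,b}$ and $H_{b,a}$ represent the two orbits. They are not conjugate, and they are the only possible nonconjugate torsion equivalent pairs of this type.

### 5.6. Type $E_7$

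Write $E_7=\alpha^\perp\subset E_8$ for a root $\alpha$. Choose an even $N$ larger than all parameters $k$ of $H$ and $K$. Let $B=H(\{\pm\alpha/N\},0)$, acting on $\mathbb R\alpha$. The subgroups $H\times B$ and $K\times B$ are torsion equivalent in $\widetilde E_7\times\widetilde A_1$, and hence in $\widetilde E_8$.

Suppose $x\mapsto ux+\lambda$ in $\widetilde E_8$ conjugates one to the other. By the choice of $N$ it normalises $B$, so $u\in W(E_7)\times W(A_1)$. The projection of $\lambda$ to $\mathbb R\alpha$ lies in $\mathbb Z\cdot N\alpha/2\subseteq\mathbb Z\alpha$. Thus the map lies in $\widetilde E_7\times\widetilde A_1$, and $H,K$ are conjugate in $\widetilde E_7$.

By the results for $E_8$, such a map exists unless $H$ has type $7\widetilde A_1$. This completes the proof of Theorem 1(a). ∎

## 6. Types $8A_1$ and $7A_1$: using the whole character

Now assume $\chi_H=\chi_K$. We show that $H$ and $K$ are conjugate. The construction of §5.6 preserves equality of characters, so it suffices to treat $8A_1\subset E_8$.

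Index the components $\{\pm\alpha_i\}$ by the affine space $\Omega=\mathbb F_2^3$. The Hamming code consists of $\emptyset$, $\Omega$ and the $14$ affine planes. The stabiliser of $\Psi$ induces the whole affine group. The roots outside $\Psi$ are $\frac12\sum_{i\in S}\pm\alpha_i$, where $S$ is a plane.

Call $k_i$ the *colour* of the point $i$, and call $i$ even or odd according to $k_i$. The multiset of colours is known by Lemma 5. The group $X$ consists of the codewords whose points are all even. For independent variables $Y_k$ and $J\subseteq\Omega$ put
$$Y^J=\prod_{j\in J}Y_{k_j},\qquad b(J)=\sum_{\substack{S\in X\text{ a plane}\\ S\cap J=\emptyset}}\varepsilon(S).$$

**Lemma 8.** *The character $\chi_H$ determines*
$$U=\sum_{S\text{ a plane}}Y^S\qquad\text{and}\qquad U_r=\sum_{|J|=r}b(J)Y^J\quad(0\le r\le3).$$

*Proof.* Fix $r\le4$ and $N\ge\max k_i$. Consider the pairs $(w,\tau)$ such that:

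- the fixed space of $w$ has dimension $r$ and meets $\Phi$ in a system $\{\pm\beta_1,\dots,\pm\beta_r\}$ of type $rA_1$;
- $\tau=\sum n_j\beta_j$ with integers $1\le|n_j|\le N$.

Give such a pair the weight $\prod_jT_{|n_j|}$, where the $T_l$ are variables. This weighted set is $W_0$-invariant.

The elements of $W(R)$ that occur are the maps $w_J$ fixing $\alpha_j$ for $j\in J$ and negating the other $\alpha_i$, where $|J|=r$ and $J$ is not a plane. We have $m_H(w_J,\tau,\xi)=m_H(w_J,0,\xi)$ if $k_j\mid n_j$ for all $j\in J$, and it is zero otherwise. Also $\nu(w_J)$ is a known constant times $\prod_{j\in J}k_j$.

Substitute $Y_k=k\sum_{k\mid l,\ l\le N}T_l$ for $k\le N$. This is an invertible triangular change of variables.

By (1), the weighted sum of $m_H(w,\tau,0)$ is a known nonzero multiple of $\sum_JY^J$. For $r=4$ this is the sum over non-planes, which gives $U$. For $r\le3$, summing instead over all roots $\xi\in V_w$ gives the same multiple of
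$$\sum_J\big(2(8-r)+16\,b(J)\big)Y^J .$$
Lemma 4 finishes the proof. ∎

By Lemma 3, it remains to prove the following.

**Lemma 9.** *The polynomials $U,U_0,\dots,U_3$ determine $(k,\varepsilon|_X)$ up to an affine transformation of $\Omega$.*

*Proof.* Given a partition of eight points into pairs $\{a_i,b_i\}$, there are exactly two affine structures in which these pairs are parallel lines. Six planes are unions of two pairs. The other eight are transversals, no two sharing exactly three points, so they are the transversals of one parity.

Each transposition $(a_i\,b_i)$ interchanges the two structures. Their polynomials $U$ differ by $\pm\prod_i(Y_{k_{a_i}}-Y_{k_{b_i}})$, which vanishes only if some pair is monochromatic. This proves:

> **(P)** Suppose two coloured affine spaces have the same $U$. A colour-preserving bijection carrying a parallel class of lines to a parallel class is affine, possibly after transposing the two points of a monochromatic line in that class.

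**Step 1: $U$ determines the colouring up to affine transformations.** If all colours are distinct, $U$ lists the planes.

If some colour occurs exactly twice, the coefficient of its squared variable lists the colours of the three other lines parallel to that pair. Apply (P).

If some colour occurs at least three times, both spaces have planes with the same multiset of colours, containing that colour at least three times. Match these planes by a colour-preserving bijection. An affine structure with a given plane $S$ amounts to a bijection between the three pairings of $S$ and the three pairings of its complement. The permutations of three equally coloured points of $S$ are transitive on these six bijections. So the map can be made affine.

**Step 2: recovering $\varepsilon$.** The character $\varepsilon|_X$ is trivial exactly when $U_0$ equals the number of planes in $X$. If it is trivial, or if $|X|\le2$, Step 1 suffices. Otherwise $X$ contains two planes, so there are at most two odd points.

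*No odd points.* Here $\varepsilon(S)=(-1)^{|S\cap Z|}$, where $Z$ is a point or a pair. These cases give $U_0=0$ and $U_0=-2$ respectively.

If $Z$ is a pair, $\varepsilon$ depends only on its direction. For a pair $J$, we have $b(J)=3$ if $J$ has that direction, and $b(J)=-1$ otherwise. So $U_2$ lists the colours of the four lines in that direction. Apply (P).

If $Z=\{a\}$, then $b(\{j\})$ is $7$ for $j=a$ and $-1$ otherwise. So $U_1$ gives the colour of $a$. For a triple $J$, we have $b(J)=1$ if the plane spanned by $J$ contains $a$, and $b(J)=-1$ otherwise. Subtracting the known contribution of triples containing $a$, we obtain from $U_3$ the colours of the planes through $a$. The other planes are their complements. We can therefore compute $U$ after giving $a$ a new colour, and Step 1 applies.

*One odd point $o$.* There is a unique $a\ne o$ such that, for $S\in X$, $\varepsilon(S)=-1$ exactly when $a\in S$. Now $b(\{j\})$ is $3$ for $j=a$ and $-1$ otherwise, so $U_1$ gives the colour of $a$.

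For a triple $J$ of even points, $b(J)=0$ unless $J\cup\{o\}$ is a plane. In that case $b(J)=1$ if $a\in J$, and $b(J)=-1$ otherwise. Combining $U_3$ with the coefficient of $Y_{k_o}$ in $U$, we obtain the colours of the three other lines parallel to $\{o,a\}$. Apply (P).

*Two odd points.* Let $\ell_1,\ell_2,\ell_3$ be the other lines parallel to the odd pair. The planes in $X$ are the unions $\ell_i\cup\ell_j$. Exactly one of them, say $\ell_2\cup\ell_3$, has $\varepsilon=1$.

The terms of $U_2$ involving only even colours are $Y^{\ell_1}-Y^{\ell_2}-Y^{\ell_3}$. The terms of $U$ involving both odd points give $Y^{\ell_1}+Y^{\ell_2}+Y^{\ell_3}$. So we know the colours of these lines, with $\ell_1$ distinguished. Apply (P). ∎

## 7. The exceptions occur

**Proposition 10.** *If $5$ divides $a$ and $b$, then $H_{a,b}$ and $H_{b,a}$ have the same permutation character.*

*Proof.* First work in $\widetilde A_4=Q_4\rtimes S_5$, with root lattice $Q_4$ and weight lattice $P_4$. For $q\in P_4$, let $\chi_{a,q}$ be the permutation character of $H(A_4/a,q)$. We claim that
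$$\theta=\chi_{a,q}-\chi_{b,q}$$
does not depend on $q$. Let $g$ have linear part $w$.

If $w$ is not a $5$-cycle, it fixes a weight generating $P_4/Q_4\cong\mathbb Z/5$, namely the projection of the sum of the coordinate vectors in one cycle. Translation by this weight commutes with $g$. So $\chi_{a,q}(g)$ and $\chi_{b,q}(g)$ do not depend on $q$.

If $w$ is a $5$-cycle, then $(1-w)P_4=Q_4$, and $g$ has a unique fixed point $x\in P_4$. The coset space is $(q+Q_4)/aQ_4$ with the affine action. The class of $y$ is fixed exactly when $y-x\in aP_4$. Since $aP_4\subseteq Q_4$, the number of fixed classes is $5$ if $x-q\in Q_4$, and $0$ otherwise. The same holds for $b$, so $\theta(g)=0$. This proves the claim.

Now let $G=H_{1,1}=G_1\times G_2$, and write $v=(v_1,v_2)\in V_1\oplus V_2$. As subgroups of $G$, the groups $H_{a,b}$ and $H_{b,a}$ have permutation characters differing by
$$\chi_{a,v_1}\otimes\chi_{b,v_2}-\chi_{b,v_1}\otimes\chi_{a,v_2}=\theta\otimes\chi_{b,v_2}-\chi_{b,v_1}\otimes\theta .$$

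Take $u$ as in §5.5. The lattice $L$ projects onto $P(\Psi_1)$. So some element of $W$ with linear part $u$ induces a map $V_2\to V_1$ sending $v_2$ to $v_1$. This element normalises $G$. By the claim, it carries $\theta\otimes\chi_{b,v_2}$ to $\chi_{b,v_1}\otimes\theta$. Hence the difference induces to zero on $W$. ∎

Theorem 1(b) now follows from part (a), §5.5, §6 and Proposition 10.

**Proposition 11.** *For every finite set $T\subset\widetilde E_7$, there are nonconjugate reflection subgroups of type $7\widetilde A_1$ whose permutation characters agree on $T$ and on all elements of finite order.*

*Proof.* The stabiliser of $7A_1$ in $W(E_7)$ acts on its components as $GL_3(2)$, the stabiliser of a point of $\Omega$. Label the components by $\mathbb Z/7$, so that the lines of the invariant Fano plane are $\{1,2,4\}+t$.

For even positive integers $k_0,\dots,k_6$, put $H_k=H(\{\pm\alpha_i/k_i\},0)$. In a factor $\widetilde A_1$, the coset space is $\mathbb Z/k_i$. The identity has $k_i$ fixed points. A given reflection has $0$ or $2$ fixed points, independently of the even number $k_i$.

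Inducing from $7\widetilde A_1$, we see that for each $g$ of finite order, $\chi_{H_k}(g)$ is a polynomial in $k$ of degree at most one in each variable. It is $GL_3(2)$-invariant, since permuting $k$ by this group gives conjugate subgroups.

The group $GL_3(2)$ is transitive on subsets of each size other than $3$ and $4$. In those sizes it has two orbits, one consisting of the lines or of their complements. So the polynomial is a linear combination of elementary symmetric polynomials and
$$\sum_{\ell\text{ a line}}\ \prod_{i\in\ell}k_i,\qquad\sum_{\ell\text{ a line}}\ \prod_{i\notin\ell}k_i .$$

Take $(x_0,\dots,x_6)=(7,1,11,16,25,9,4)$ and $x_i'=x_{-i}$. The relevant products are:

| | products | sum |
|---|---|---|
| lines, $x$ | 275, 1584, 1600, 1575, 36, 308, 112 | 5490 |
| lines, $x'$ | 576, 700, 63, 44, 1232, 400, 2475 | 5490 |
| complements, $x$ | 4032, 700, 693, 704, 30800, 3600, 9900 | 50429 |
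| complements, $x'$ | 1925, 1584, 17600, 25200, 900, 2772, 448 | 50429 |

Hence $H_{2Nx}$ and $H_{2Nx'}$ are torsion equivalent for every $N\ge1$. They are not conjugate, because the $x_i$ are distinct and $i\mapsto-i$ does not preserve the lines.

If $g$ has infinite order, then $g^{|W_0|}$ is a nonzero translation. If a conjugate of $g$ lies in either subgroup, this translation lies in $2NL$. So for large $N$, both characters vanish on all elements of infinite order in $T$. ∎

By §5.6, multiplying these two subgroups by $B$ gives a nonconjugate torsion equivalent pair of type $8\widetilde A_1$ in $\widetilde E_8$. Thus all three exceptions in Theorem 1(a) occur.

Propositions 10 and 11 show that no finite set of elements suffices in $\widetilde E_8$ or $\widetilde E_7$. In every other type, part (a) shows that representatives of the conjugacy classes of finite order suffice. This proves Theorem 1(c). ∎
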